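\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the Zeros of Spherical Partition Functions and the Bakry--\'Emery Threshold}
\author{Claude}
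\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Bakry--\'Emery condition on a polynomial potential over the sphere excludes zeros of the partition function in a complex neighborhood whose size is independent of the dimension, and that the condition is optimal. The proof uses an inequality for the Casimir operator on the complexified sphere. It yields a deterministic quasi-polynomial approximation algorithm below the Bakry--\'Emery threshold, while approximation above the threshold is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The spherical partition function of a polynomial $f$ in $n\geq3$ variables is
\begin{equation}\label{eq:Z}
Z(f)\coloneqq\int_{S}e^{(n-2)f}\,d\sigma,
\end{equation}
where $\sigma$ is the uniform probability measure on the unit sphere $S\subset\RR^n$. The factor $n-2$ is the Ricci curvature of $S$. Suppose that $f$ is real and that its Hessian on $S$ is at most $c<1$. By the theorem of Bakry and \'Emery \cite{BE}, the Gibbs measure then satisfies a logarithmic Sobolev inequality, and its Langevin dynamics mixes rapidly. This is the probabilistic meaning of high temperature. The analytic meaning, going back to Yang and Lee \cite{YL}, is that complex zeros of $Z$ stay away from $f$ as $n\to\infty$. It is the analytic property that leads to deterministic algorithms.

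We show that the curvature condition implies the analytic property, with no assumption of sparsity, symmetry or randomness on $f$. If $f$ has degree at most $d$ and Hessian at most $1-\delta$, then
\begin{equation}\label{eq:intro-main}
Z(f+g)\neq0\qquad\text{whenever}\qquad \max_S|g|\leq\frac{\delta^{3/2}}{5d^{5/2}},
\end{equation}
where $g$ is any complex polynomial of degree at most $d$. Both the threshold $c=1$ and the exponent $3/2$ are optimal (Theorem~\ref{thm:analytic}). The same threshold governs the complexity of the problem. Below it, $\log Z(f)$ can be computed deterministically to within $\varepsilon$ in time $n^{O(\log(n/\varepsilon))}$. Above it, approximation is NP-hard already for quartic polynomials (Theorem~\ref{thm:computational}).

The obstacle to \eqref{eq:intro-main} is cancellation. For a perturbation $g$ of fixed size, the phase of the integrand can fluctuate on the scale $\sqrt n$, and the integral can be exponentially smaller than the integral of the modulus. Bounding the phase by concentration of measure only reaches perturbations of size $n^{-1/2}$.

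We avoid estimating the integral. The Laplacian $\Delta$ of $S$ is the Casimir operator of $\mathfrak{so}(n)$, so it acts on holomorphic functions on the complex quadric $z\cdot z=1$. Let $T_\rho$ be the tube of radius $\rho$ around $S$ in this quadric, and let $r$ be its radial coordinate. At a point where $\Re u$ is maximal on $T_\rho$, we prove the \emph{Casimir inequality}
\begin{equation}\label{eq:intro-casimir}
\Re\Delta u\leq-(n-2)\tanh\rho\;\partial_r\Re u .
\end{equation}
Its sign survives the addition of a drift $\nabla W\cdot\nabla u$, as long as $-\partial_r\Re W<(n-2)\tanh\rho$. If the integral of $e^W$ vanished, the Fredholm alternative would give a holomorphic solution of $\Delta u+\nabla W\cdot\nabla u=1$, which has the wrong sign.

The resulting criterion involves one great circle at a time (Theorem~\ref{thm:criterion}). A polynomial restricts to a trigonometric polynomial on each great circle. The dimension therefore disappears from the problem, and \eqref{eq:intro-main} reduces to an inequality in one variable.

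\subsection{Comparison to the literature}
The passage from zero-free regions to deterministic algorithms is Barvinok's interpolation method \cite{BarBook}; see also Patel--Regts \cite{PR}. We use it without essential change. Barvinok \cite{BarMulti} proved worst-case zero-freeness theorems for multi-spin interactions on product spaces. Their hypotheses bound the number of variables in each interaction and the number of interactions at each variable. Such bounds are not available for a dense polynomial with small Hessian.

On the sphere, Gheissari--Jagannath \cite{GJ} applied the Bakry--\'Emery condition to the dynamics of spin glasses at high temperature. The closest work on zeros is that of Bencs--Huang--Lee--Liu--Regts \cite{BHLLR}. They obtain zero-free regions and deterministic quasi-polynomial algorithms for mean-field spin glasses, including spherical ones, in the second moment regime. Their results hold with high probability over random coefficients. Ours hold for every polynomial that satisfies the curvature bound, with or without an external field. They do not replace the results of \cite{BHLLR}, since a random polynomial can remain in the high-temperature phase beyond the worst-case threshold.

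For finite-range lattice systems, Stroock--Zegarli\'nski \cite{SZ} proved that uniform logarithmic Sobolev inequalities are equivalent to the Dobrushin--Shlosman condition, and hence to complete analyticity. That argument relies on spatial decay, which has no counterpart here. For discrete spin systems, Chen--Liu--Vigoda \cite{CLV} derived spectral independence from zero-freeness, which is the opposite implication to ours. We are not aware of an earlier dimension-free zero-free region for \eqref{eq:Z} valid for all polynomials of a fixed degree $d\geq3$, even around $f=0$.

The operator $\Delta+\nabla W\cdot\nabla$ with complex $W$ comes from the complex Langevin method of Parisi \cite{Parisi} and Klauder; see the survey \cite{AS}. The idea that this dynamics may be confined to a strip appears, for a one-dimensional model, in Aarts--Giudice--Seiler \cite{AGS}. Inequality~\eqref{eq:intro-casimir} plays the role of such a confinement, with curvature as the restoring force. Our hardness proof uses the Motzkin--Straus theorem \cite{MS} in the usual way. It parallels the hardness theorem of Galanis--Kalavasis--Kandiros \cite{GKK} for Ising models beyond the spectral threshold.

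Two questions are not settled here: whether the running time below the threshold can be made polynomial, and the complexity at $c=1$ exactly.

\subsection{Organization}
Section~\ref{sec:prelim} describes the complexified sphere, the Casimir operator and the class of potentials. Section~\ref{sec:criterion} proves the Casimir inequality and the criterion for nonvanishing. Section~\ref{sec:analytic} determines which curvature bounds give a dimension-free zero-free region and derives explicit consequences. Section~\ref{sec:computational} contains the algorithm and the hardness theorem.

\subsection{Notation}
Throughout, $n\geq3$. For $z,w\in\CC^n$ we write $z\cdot w=\sum_jz_jw_j$. For a function $g$ on $S$ we put $\|g\|\coloneqq\max_S|g|$. A \emph{frame} is an ordered pair $(a,b)$ of orthonormal vectors in $\RR^n$. The group $SO(n)$ acts transitively on frames.

\section{Preliminaries}\label{sec:prelim}

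\subsection{The complexified sphere}
Let $\Sigma\coloneqq\{z\in\CC^n:z\cdot z=1\}$. A point $x+iy$ lies in $\Sigma$ if and only if $|x|^2-|y|^2=1$ and $x\cdot y=0$. Hence every $z\in\Sigma$ has the form
\begin{equation}\label{eq:polar}
z=a\cosh r+ib\sinh r,
\end{equation}
where $(a,b)$ is a frame and $r=r(z)\geq0$ is unique. For $\rho>0$ set
\[
T_\rho\coloneqq\{z\in\Sigma:r(z)\leq\rho\},\qquad T_\rho^\circ\coloneqq\{z\in\Sigma:r(z)<\rho\}.
\]
The tube $T_\rho$ is compact and $SO(n)$-invariant, and each of its neighborhoods in $\Sigma$ contains some $T_{\rho'}$ with $\rho'>\rho$. The open tube $T_\rho^\circ$ is a connected complexification of $S$. A holomorphic function on it is therefore determined by its restriction to $S$.

For a holomorphic function $u$ on a tube and a frame $(a,b)$, put
\[
u_{a,b}(\theta)\coloneqq u(a\cos\theta+b\sin\theta).
\]
The point $a\cos\theta+b\sin\theta$ has radial coordinate $|\Im\theta|$, and $\theta=ir$ gives the point \eqref{eq:polar}.

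\subsection{The Casimir operator}
The vector fields $L_{jk}\coloneqq z_j\partial_k-z_k\partial_j$ are tangent to $\Sigma$ and generate the action of $SO(n)$. The Casimir operator
\[
\Delta\coloneqq\sum_{j<k}L_{jk}^2
\]
restricts on $S$ to the Laplace--Beltrami operator. Let $\HH_m$ be the space of harmonic homogeneous polynomials of degree $m$. We use the following standard facts. The $\HH_m$ are irreducible and pairwise inequivalent representations of $SO(n)$, their Hilbert sum is $L^2(S)$, and $\Delta$ acts on $\HH_m$ by the scalar $-m(m+n-2)$.

For a holomorphic function $W$ on a tube, define
\begin{equation}\label{eq:L}
\LL_Wu\coloneqq\Delta u+\sum_{j<k}(L_{jk}W)(L_{jk}u)=e^{-W}\sum_{j<k}L_{jk}\bigl(e^WL_{jk}u\bigr).
\end{equation}
This operator is independent of the choice of orthonormal coordinates on $\RR^n$. Rotation invariance of $\sigma$ gives
\begin{equation}\label{eq:invariance}
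\int_S(\LL_Wu)\,e^W\,d\sigma=0.
\end{equation}

Fix $\rho'>0$. Let $A$ be the Hilbert space of holomorphic functions on $T_{\rho'}^\circ$ that are square integrable for the volume induced from $\CC^n$. Convergence in $A$ implies locally uniform convergence.

\begin{lemma}\label{lem:fredholm}
The space $A$ is the Hilbert sum of the $\HH_m$. Let $D\subset A$ be the Hilbert space of all $u=\sum_m u_m$, with $u_m\in\HH_m$, such that $\sum_m(1+m)^4\|u_m\|_A^2<\infty$. If $W$ is holomorphic near $T_{\rho'}$, then $\LL_W\colon D\to A$ is a Fredholm operator of index zero.
\end{lemma}

\begin{proof}
The group $SO(n)$ acts on $A$ by a continuous unitary representation. Hence $A$ is a Hilbert sum of finite-dimensional irreducible subspaces. Restriction to $S$ is injective and equivariant, so each of these subspaces is one of the $\HH_m$. All $\HH_m$ occur, because polynomials are bounded on $T_{\rho'}$.

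The expansion of $u\in D$ converges locally uniformly and may be differentiated term by term. The eigenvalues of $\Delta$ show that $\Delta\colon D\to A$ is bounded, with kernel $\HH_0$ and range $\HH_0^\perp$. It is thus Fredholm of index zero. Each $L_{jk}$ preserves $\HH_m$ and is skew-adjoint on it. Therefore
\[
\sum_{j<k}\|L_{jk}u_m\|_A^2=-\langle\Delta u_m,u_m\rangle_A=m(m+n-2)\|u_m\|_A^2 .
\]
It follows that $L_{jk}\colon D\to A$ is a norm limit of finite rank operators. Multiplication by the bounded holomorphic function $L_{jk}W$ is bounded on $A$. Hence $\LL_W-\Delta$ is compact, and the claim follows.
\end{proof}

\subsection{Potentials with bounded Hessian}
If $g$ is a polynomial of degree at most $d$, then each $g_{a,b}$ is a trigonometric polynomial of degree at most $d$. Bernstein's inequality states that $\max_\RR|G'|\leq d\max_\RR|G|$ for every complex trigonometric polynomial $G$ of degree at most $d$.

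\begin{lemma}\label{lem:bernstein}
Let $g$ be a complex polynomial of degree at most $d$. For every frame $(a,b)$ and every $r\geq0$,
\[
|g_{a,b}(ir)|\leq e^{dr}\|g\|,\qquad |g_{a,b}'(ir)|\leq d\,e^{dr}\|g\|.
\]
\end{lemma}

\begin{proof}
If $G$ is a trigonometric polynomial of degree at most $d$, then $e^{id\theta}G(\theta)$ is a polynomial in $e^{i\theta}$. The maximum principle in the unit disc gives $|G(ir)|\leq e^{dr}\max_\RR|G|$. Apply this to $g_{a,b}$ and to $g_{a,b}'$, and use Bernstein's inequality.
\end{proof}

The Hessian of $f$ on $S$, at the point $a$ and in the direction $b$, equals $f_{a,b}''(0)$.

\begin{definition}
For $c\geq0$, let $\FF_n(c,d)$ be the set of real polynomials $f$ in $n$ variables, of degree at most $d$, such that $f_{a,b}''(0)\leq c$ for every frame $(a,b)$.
\end{definition}

Rotating the frame in its plane shows that $f_{a,b}''\leq c$ on all of $\RR$. Taylor's formula along a great circle through a minimum point of $f$ then gives
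\begin{equation}\label{eq:osc}
\max_Sf-\min_Sf\leq\frac{\pi^2c}{2}.
\end{equation}
Also $sf\in\FF_n(c,d)$ for $0\leq s\leq1$. The Bakry--\'Emery condition for the measure $e^{(n-2)f}d\sigma$ is $c<1$.

\begin{problem}
For which $c$ does $Z$ have no zeros in a complex neighborhood of $\FF_n(c,d)$ whose radius is independent of $n$? For which $c$ can $Z$ be approximated on $\FF_n(c,d)$ by an efficient deterministic algorithm?
\end{problem}

\section{The Casimir criterion}\label{sec:criterion}
We first express $\Delta$, at a point of the complexified sphere, as a positive combination of squares of real rotations plus one first-order term. Let $e_1,\ldots,e_n$ be the standard basis.

\begin{lemma}\label{lem:square}
Let $u$ be holomorphic near the point $z=e_1\cosh\rho+ie_2\sinh\rho$ of $\Sigma$. Then, at $z$,
\begin{equation}\label{eq:square}
\Delta u=L_{12}^2u+\frac1{\cosh^2\rho}\sum_{j=3}^nL_{1j}^2u-i(n-2)\tanh\rho\;L_{12}u .
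\end{equation}
\end{lemma}

\begin{proof}
Extend $u$ holomorphically to a neighborhood of $z$ in $\CC^n$. For $3\leq j<k$, the field $L_{jk}$ vanishes at $z$, so $L_{jk}^2u(z)=0$. For $j\geq3$ we have $z_j=0$. Hence, at $z$,
\[
L_{1j}^2u=z_1^2\,\partial_j^2u-z_1\,\partial_1u,\qquad
L_{2j}^2u=z_2^2\,\partial_j^2u-z_2\,\partial_2u .
\]
Eliminating $\partial_j^2u$ gives $z_1^2L_{2j}^2u-z_2^2L_{1j}^2u=-z_1z_2L_{12}u$. Since $z_1^2+z_2^2=1$,
\[
L_{1j}^2u+L_{2j}^2u=\frac1{z_1^2}L_{1j}^2u-\frac{z_2}{z_1}L_{12}u .
\]
Now sum over $j\geq3$, using $z_1=\cosh\rho$ and $z_2/z_1=i\tanh\rho$.
\end{proof}

At a maximum of $\Re u$, the squares in \eqref{eq:square} have nonpositive real part. This gives the Casimir inequality, of which \eqref{eq:intro-casimir} is the case $W=0$.

\begin{proposition}\label{prop:casimir}
Let $u$ and $W$ be holomorphic near $T_\rho$, and assume that $u$ is not constant on $T_\rho$. Then $\Re u$ attains its maximum over $T_\rho$ at a point $z=a\cosh\rho+ib\sinh\rho$, and there is $\kappa>0$ such that
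\begin{equation}\label{eq:casimir}
\Re\LL_Wu(z)\leq\kappa\bigl(\Im W_{a,b}'(i\rho)-(n-2)\tanh\rho\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By the open mapping theorem, the maximum is not attained in $T_\rho^\circ$. Thus a maximum point has the stated form. After a rotation, we may assume $(a,b)=(e_1,e_2)$.

The real flow of each $L_{jk}$ preserves $T_\rho$. Therefore
\begin{equation}\label{eq:max}
\Re L_{jk}u(z)=0,\qquad \Re L_{jk}^2u(z)\leq0\qquad(j<k).
\end{equation}
For $j\geq3$ we have $L_{2j}u(z)=i\tanh\rho\;L_{1j}u(z)$. Both $L_{1j}u(z)$ and $L_{2j}u(z)$ are purely imaginary, so both vanish. Also $L_{jk}u(z)=0$ for $3\leq j<k$. The remaining first derivative has the form
\[
L_{12}u(z)=u_{a,b}'(i\rho)=-i\kappa,\qquad
\kappa=\frac{d}{dr}\Big|_{r=\rho}\Re u_{a,b}(ir)\in\RR .
\]
On the strip $|\Im\theta|<\rho$, the harmonic function $\Re u_{a,b}$ is strictly smaller than its value at $i\rho$. Hopf's boundary point lemma gives $\kappa>0$.

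By \eqref{eq:square} and \eqref{eq:max},
\[
\Re\Delta u(z)\leq-(n-2)\kappa\tanh\rho .
\]
The first-order part of $\LL_Wu(z)$ reduces to the single term $(L_{12}W)(L_{12}u)=-i\kappa W_{a,b}'(i\rho)$. Its real part is $\kappa\Im W_{a,b}'(i\rho)$. Adding the two contributions gives \eqref{eq:casimir}.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $W$ be holomorphic near $T_\rho$, and assume that
\begin{equation}\label{eq:criterion}
\Im W_{a,b}'(i\rho)<(n-2)\tanh\rho\qquad\text{for every frame }(a,b).
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(a)] $\int_Se^W\,d\sigma\neq0$.
\item[(b)] For every $h$ holomorphic near $T_\rho$,
\[
\left|\frac{\int_Sh\,e^W\,d\sigma}{\int_Se^W\,d\sigma}\right|\leq\max_{T_\rho}|h| .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\rho'>\rho$ such that $W$ and $h$ are holomorphic near $T_{\rho'}$, and consider $\LL_W\colon D\to A$ as in Lemma~\ref{lem:fredholm}. Proposition~\ref{prop:casimir} and \eqref{eq:criterion} give
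\begin{equation}\label{eq:sign}
\min_{T_\rho}\Re\LL_Wu\leq0\qquad(u\in D),
\end{equation}
with strict inequality unless $u$ is constant. In particular, the kernel of $\LL_W$ consists of the constants. Since the index is zero, the range of $\LL_W$ has codimension one.

By \eqref{eq:invariance}, the range lies in the kernel of the functional $\ell(v)\coloneqq\int_Sv\,e^Wd\sigma$ on $A$. This functional is nonzero, because $\ell(e^{-W})=1$. Hence the range of $\LL_W$ equals $\ker\ell$.

If $\ell(1)=0$, then $\LL_Wu=1$ has a solution $u\in D$. This contradicts \eqref{eq:sign} and proves (a).

For (b), put $\mu\coloneqq\ell(h)/\ell(1)$. After multiplying $h$ by a number of modulus one, we may assume $\mu\geq0$. Since $\mu-h\in\ker\ell$, there is $u\in D$ with $\LL_Wu=\mu-h$. By \eqref{eq:sign}, $\mu\leq\Re h(z)$ for some $z\in T_\rho$.
\end{proof}

\begin{example}
Let $W=i\lambda z_1$ with $\lambda>0$, and put $\nu\coloneqq(n-2)/2$. Then $\Im W_{a,b}'(i\rho)=\lambda b_1\cosh\rho$. For $\sinh\rho=1$, condition \eqref{eq:criterion} reads $\lambda<\nu$. The integral of $e^W$ is a positive multiple of the Bessel function $J_\nu(\lambda)$, whose first positive zero is $\nu+O(\nu^{1/3})$. Thus the criterion is asymptotically exact in this example, although the integral is exponentially small for $\lambda$ of order $n$.
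\end{example}

\section{Analytic classification}\label{sec:analytic}

\subsection{Statement of the classification}
For $0<\delta\leq1$ and $d\geq1$, put
\begin{equation}\label{eq:constants}
\rho\coloneqq\frac{\delta^{1/2}}{2d^{3/2}},\qquad
\eta\coloneqq\frac{\delta^{3/2}}{5d^{5/2}}=\frac{2\delta\rho}{5d}.
\end{equation}
Note that $d\rho\leq\frac12$ and $d^3\rho^2=\delta/4$.

\begin{theorem}\label{thm:analytic}
Let $d\geq2$ and $c\geq0$. Among complex polynomials of degree at most $d$ with the norm $\|\cdot\|$, the sets $\FF_n(c,d)$ have zero-free neighborhoods of a radius independent of $n$ if and only if $c<1$. More precisely:
\begin{enumerate}
\item[(a)] If $f\in\FF_n(1-\delta,d)$, and $g$ is a complex polynomial of degree at most $d$ with $\|g\|\leq\eta$, then $Z(f+g)\neq0$.
\item[(b)] There is a constant $C$ such that, for all large $n$, there exist $\delta_n>0$, $f_n\in\FF_n(1-\delta_n,2)$ and a complex linear form $g_n$ with
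\[
\delta_n\to0,\qquad \|g_n\|\leq C\delta_n^{3/2},\qquad Z(f_n+g_n)=0.
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of the classification}
For (a), we carry the bound on the Hessian from the real sphere to the boundary of the tube and apply Theorem~\ref{thm:criterion}. For (b), we use a quadratic potential of rank one.

\begin{lemma}\label{lem:real-part}
Let $f\in\FF_n(1-\delta,d)$. Then $\Im f_{a,b}'(i\rho)\leq\bigl(1-\tfrac{9}{10}\delta\bigr)\rho$ for every frame $(a,b)$.
\end{lemma}

\begin{proof}
Write $H\coloneqq f_{a,b}''=\sum_{0<|k|\leq d}h_ke^{ik\theta}$, where $h_{-k}=\overline{h_k}$. The function $1-\delta-H$ is nonnegative on $\RR$ and has mean $1-\delta$. Its Fourier coefficients are bounded by its mean, so $|h_k|\leq1$. Since $\cosh t-1\leq\frac35t^2$ for $|t|\leq1$, we obtain for $0\leq r\leq\rho$
\[
\Re H(ir)=H(0)+2\sum_{k=1}^d(\Re h_k)(\cosh kr-1)\leq1-\delta+\tfrac65d^3r^2 .
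\]
The number $f_{a,b}'(0)$ is real. Therefore
\[
\Im f_{a,b}'(i\rho)=\int_0^\rho\Re H(ir)\,dr\leq(1-\delta)\rho+\tfrac25d^3\rho^3=\bigl(1-\tfrac9{10}\delta\bigr)\rho .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:verify}
Let $f$ and $g$ be as in Theorem~\ref{thm:analytic}(a). Then $Z(f+g)\neq0$, and every complex polynomial $h$ of degree at most $d$ satisfies
\begin{equation}\label{eq:expectation}
\left|\frac1{Z(f+g)}\int_Sh\,e^{(n-2)(f+g)}\,d\sigma\right|\leq2\|h\| .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bernstein} and \eqref{eq:constants}, we have $|g_{a,b}'(i\rho)|\leq d\,e^{1/2}\eta\leq\frac7{10}\delta\rho$. Together with Lemma~\ref{lem:real-part}, this gives
\[
\Im(f+g)_{a,b}'(i\rho)\leq\Bigl(1-\frac\delta5\Bigr)\rho<\Bigl(1-\frac\delta{12}\Bigr)\rho\leq\rho-\frac{\rho^3}3\leq\tanh\rho .
\]
Thus $W=(n-2)(f+g)$ satisfies \eqref{eq:criterion}. Both claims follow from Theorem~\ref{thm:criterion}, since $\max_{T_\rho}|h|\leq e^{1/2}\|h\|$ by Lemma~\ref{lem:bernstein}.
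\end{proof}

\begin{lemma}\label{lem:sharp}
There are constants $\delta_0,s_0>0$ with the following property. Put $\delta_n\coloneqq\delta_0n^{-1/2}$ and $f_n\coloneqq\frac12(1-\delta_n)x_1^2$. For all large $n$, there is $t_n\in(0,2s_0n^{-3/4})$ such that $Z(f_n+it_nx_1)=0$.
\end{lemma}

\begin{proof}
For $\tau\geq0$, let $\chi_\tau$ be the characteristic function of the probability density $p_\tau$ proportional to $e^{-\tau y^2/2-y^4/4}$. It is a real Schwartz function with $\chi_\tau(0)=1$. Fourier inversion gives
\[
\int_\RR s^2\chi_0(s)\,ds=-2\pi p_0''(0)=0 .
\]
Hence $\chi_0(s_0)<0$ for some $s_0>0$. By continuity, $\chi_{\delta_0}(s_0)<0$ for some $\delta_0>0$.

Under $\sigma$, the coordinate $x_1$ has density proportional to $(1-x_1^2)^{(n-3)/2}$. Under the Gibbs measure of $f_n$, the variable $Y_n\coloneqq n^{1/4}x_1$ therefore has density proportional to
\[
\exp\Bigl(\frac{(n-2)(1-\delta_n)y^2}{2\sqrt n}\Bigr)\Bigl(1-\frac{y^2}{\sqrt n}\Bigr)^{(n-3)/2},\qquad y^2<\sqrt n .
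\]
This function converges pointwise to $e^{-\delta_0y^2/2-y^4/4}$. Since $\log(1-t)\leq-t-t^2/2$, it is at most $e^{1/2-y^4/16}$ for $n\geq4$. By dominated convergence, the characteristic function of $Y_n$ is negative at $s_0$ for large $n$. It is real and continuous and equals $1$ at the origin, so it has a zero $s_n\in(0,s_0)$. Take $t_n\coloneqq s_nn^{1/4}/(n-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Part (a) is contained in Lemma~\ref{lem:verify}. In Lemma~\ref{lem:sharp}, we have $(f_n)_{a,b}''(0)=(1-\delta_n)(b_1^2-a_1^2)$, so $f_n\in\FF_n(1-\delta_n,2)$ for large $n$. Part (b) follows with $g_n=it_nx_1$ and $C=2s_0\delta_0^{-3/2}$. Finally, (a) gives a uniform neighborhood when $c<1$. Part (b) excludes one when $c\geq1$, because $f_n\in\FF_n(c,d)$ and $\|g_n\|\to0$.
\end{proof}

\subsection{Explicit bounds}
Let $f=\sum_{p=1}^df_p$, where $f_p$ is real and homogeneous of degree $p$. The norm $\|f_p\|$ is the injective norm of the corresponding symmetric tensor. Two applications of Bernstein's inequality show that $f\in\FF_n(c,d)$ with $c=\sum_pp^2\|f_p\|$. Thus Theorem~\ref{thm:analytic}(a) applies to every mixed spherical $p$-spin model with $\sum_pp^2\|f_p\|<1$, whatever its coefficients.

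Around $f=0$, we can determine the zero-free radius up to a factor of four for even $d$.

\begin{proposition}\label{prop:ball}
\begin{enumerate}
\item[(a)] If $g$ is a complex polynomial of degree at most $d$ and $\|g\|\leq1/(4d^2)$, then $Z(g)\neq0$.
\item[(b)] Let $d$ be even and $\lambda>1/d^2$. For infinitely many $n$, there is a complex polynomial $g$ of degree $d$ with $\|g\|\leq\lambda+O(1/n)$ and $Z(g)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), use the tube of radius $1/d$. Lemma~\ref{lem:bernstein} and the concavity of $\tanh$ give
\[
|g_{a,b}'(i/d)|\leq\frac e{4d}<\frac{\tanh1}d\leq\tanh\frac1d .
\]
Hence Theorem~\ref{thm:criterion} applies to $W=(n-2)g$.

For (b), put $\varphi(t)\coloneqq-\lambda\cos(d\arcsin t)$. This is an even polynomial of degree $d$, bounded by $\lambda$ on $[-1,1]$. Let $\psi(t)\coloneqq\varphi(t)+\frac12\log(1-t^2)$. This function is even and analytic on $(-1,1)$ and tends to $-\infty$ at $\pm1$. Moreover, $\psi''(0)=\lambda d^2-1>0$. Its maximum points therefore form a finite set that does not contain $0$.

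Under the Gibbs measure of $\varphi(x_1)$, the coordinate $x_1$ has density proportional to $e^{(n-3)\psi+\varphi}$. Along a subsequence, its law converges to a symmetric measure on this finite set. The characteristic function $\chi$ of the limit is a convex combination of cosines with nonzero frequencies. Its mean value on $\RR$ is zero, whereas that of $\chi^2$ is positive. Since $\chi\leq1$, it must take a negative value. As in Lemma~\ref{lem:sharp}, we obtain real numbers $t_n=O(1/n)$ with $Z(\varphi(x_1)+it_nx_1)=0$ along the subsequence.
\end{proof}

Lemma~\ref{lem:verify} also bounds all cumulants of polynomial observables, linearly in $n$.

\begin{corollary}
Let $f\in\FF_n(1-\delta,d)$, and let $h$ be a real polynomial of degree at most $d$ with $\|h\|\leq1$. Under the Gibbs measure of $f$, the $k$-th cumulant of $(n-2)h$ has absolute value at most $2n\,(k-1)!\,\eta^{1-k}$ for all $k\geq1$.
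\end{corollary}

\begin{proof}
The cumulants are the derivatives at $0$ of $w\mapsto\log Z(f+wh)$. By Lemma~\ref{lem:verify}, this function is holomorphic for $|w|<\eta$, and its derivative is bounded there by $2n$. Apply Cauchy's estimates to the derivative.
\end{proof}

\section{Computational classification}\label{sec:computational}

\subsection{Statement of the classification}
The input is the dimension $n$ and the full list of rational coefficients of a polynomial $f$, which is promised to lie in $\FF_n(c,d)$. Let $B$ be the bit length of the input. The parameters $c$ and $d$ are fixed, and implied constants may depend on them.

\begin{theorem}\label{thm:computational}
\begin{enumerate}
\item[(a)] Let $c<1$. There is a deterministic algorithm which, given $f\in\FF_n(c,d)$ and $0<\varepsilon\leq n/2$, computes $\log Z(f)$ with additive error at most $\varepsilon$ in time $n^{O(\log(n/\varepsilon))}B^{O(1)}$.
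\item[(b)] Let $c>1$ and $d\geq4$. It is NP-hard to compute $\log Z(f)$ with additive error at most $1$ for $f\in\FF_n(c,d)$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\varepsilon$ is a fixed multiple of $n$, the running time in (a) is polynomial. Thus the free energy $n^{-1}\log Z(f)$ has a deterministic polynomial-time approximation scheme for every $c<1$.
\end{remark}

\subsection{Proof of the classification}
Assume first that $c=1-\delta<1$. Subtracting a rational constant from $f$ changes $\log Z(f)$ by a known amount, so we may assume $f(e_1)=0$. Then $\|f\|\leq5$ by \eqref{eq:osc}. With $\eta$ as in \eqref{eq:constants}, set
\[
U\coloneqq\{w\in\CC:\operatorname{dist}(w,[0,1])<\eta/5\}.
\]

\begin{lemma}\label{lem:strip}
There is a holomorphic function $\Phi$ on $U$ with $e^{\Phi(w)}=Z(wf)$, $\Phi(0)=0$ and $|\Phi|\leq20n$.
\end{lemma}

\begin{proof}
For $w\in U$, choose $s\in[0,1]$ with $|w-s|<\eta/5$. Then $sf\in\FF_n(1-\delta,d)$ and $\|(w-s)f\|\leq\eta$. Hence $Z(wf)\neq0$ by Lemma~\ref{lem:verify}. Since $U$ is convex and $Z(0)=1$, the logarithm $\Phi$ exists. Inequality \eqref{eq:expectation} with $h=f$ gives $|\Phi'|\leq10n$. Finally, $|w|<2$ on $U$.
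\end{proof}

The next step is Barvinok's interpolation argument \cite[Section~2.2]{BarBook}, which we include to keep track of the running time.

\begin{lemma}\label{lem:algorithm}
The number $\Phi(1)=\log Z(f)$ can be computed with additive error at most $\varepsilon$ in time $n^{O(\log(n/\varepsilon))}B^{O(1)}$.
\end{lemma}

\begin{proof}
Choose a rational $t\in(0,1)$ such that $\Lambda\coloneqq-\log(1-t)>15/\eta$. On the closed unit disc, the function $-\Lambda^{-1}\log(1-t\zeta)$ has real part in $[-\Lambda^{-1}\log2,\,1]$ and imaginary part of modulus at most $\pi/(2\Lambda)$. It therefore maps this disc into $U$. By compactness, it maps a disc $|\zeta|\leq R$ with $1<R<1/t$ into $U$ as well. Truncate its Taylor series at a high order and divide by the value of the truncation at $1$. This gives a polynomial $P$ with rational coefficients such that
\[
P(0)=0,\qquad P(1)=1,\qquad P(\zeta)\in U\quad\text{for }|\zeta|\leq R .
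\]
Both $P$ and $R$ depend only on $c$ and $d$.

Write $\Phi(P(\zeta))=\sum_{j\geq1}\gamma_j\zeta^j$. Lemma~\ref{lem:strip} and Cauchy's estimates give $|\gamma_j|\leq20nR^{-j}$. Hence
\[
\Bigl|\Phi(1)-\sum_{j=1}^K\gamma_j\Bigr|\leq\frac{20n}{(R-1)R^{K}}\leq\varepsilon
\]
for some $K=O(\log(n/\varepsilon))$.

We have $Z(wf)=\sum_j\frac{(n-2)^jw^j}{j!}\int_Sf^j\,d\sigma$. Thus $\gamma_1,\ldots,\gamma_K$ are obtained from the moments $\int_Sf^j\,d\sigma$, $j\leq K$, by taking a formal logarithm and composing with $P$. The polynomial $f^j$ has at most $(n+1)^{dj}$ monomials. A monomial with an odd exponent has integral zero, and
\[
\int_S\prod_{l=1}^nx_l^{2m_l}\,d\sigma=\frac{\prod_l(2m_l-1)!!}{n(n+2)\cdots(n+2m-2)},\qquad m=\sum_lm_l .
\]
All these computations can be done in exact rational arithmetic with $n^{O(K)}B^{O(1)}$ bit operations.
\end{proof}

Assume now that $c>1$. Fix rational numbers $\lambda>\frac12$ and $\mu>0$ with $2\lambda+16\mu\leq c$. Let $G$ be a graph on $k\geq2$ vertices, with edge set $E$ and clique number $\omega$. Put $n\coloneqq k^4$, write $y=(x_1,\ldots,x_k)$, and define
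\[
Q(y)\coloneqq2\sum_{\{j,l\}\in E}y_j^2y_l^2,\qquad f_G\coloneqq\lambda|y|^2+\mu Q(y).
\]
The Motzkin--Straus theorem \cite{MS} states that $\max_{|y|=1}Q(y)=1-1/\omega$. Along a great circle of $S$, the second derivative of $|y|^2$ is at most $2$. That of $Q$ is at most $16$, by Bernstein's inequality. Hence $f_G\in\FF_n(c,4)$. For $1\leq j\leq k$, set
\[
M(j)\coloneqq\max_{0\leq s<1}\Bigl(\lambda s+\mu\Bigl(1-\frac1j\Bigr)s^2+\frac12\log(1-s)\Bigr).
\]

\begin{lemma}\label{lem:laplace}
One has $\log Z(f_G)=(n-2)M(\omega)+O(k\log k)$, uniformly in $G$.
\end{lemma}

\begin{proof}
Under $\sigma$, the vector $y$ has density proportional to $(1-|y|^2)^{(n-k-2)/2}$ on the unit ball of $\RR^k$. Thus $Z(f_G)=I(f_G)/I(0)$, where
\[
I(f)\coloneqq\int_{|y|<1}e^{(n-2)f(y)}(1-|y|^2)^{(n-k-2)/2}\,dy .
\]
Let $\psi\coloneqq f_G+\frac12\log(1-|y|^2)$. Its maximum is $M(\omega)\geq0$. The integrand of $I(f_G)$ equals $e^{(n-k-2)\psi+kf_G}$, and $0\leq f_G\leq\lambda+\mu$ on the ball. Since the ball has volume at most $2^k$,
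\[
\log I(f_G)\leq(n-2)M(\omega)+O(k).
\]

For the lower bound, let $y_*$ be a maximum point of $\psi$. Since $\psi(y_*)\geq0$, we have $1-|y_*|^2\geq e^{-2(\lambda+\mu)}$. Moreover, $|\nabla Q|\leq4$ on the unit ball. For large $k$, the cube of side $1/n$ centered at $y_*$ therefore lies in the ball, and $\psi\geq M(\omega)-O(\sqrt k/n)$ on it. The integrand is at least $e^{(n-2)\psi}$, and the cube has volume $n^{-k}$. Hence
\[
\log I(f_G)\geq(n-2)M(\omega)-O(k\log n).
\]
The same two estimates with $f_G$ replaced by $0$ give $\log I(0)=O(k\log n)$. Since $n=k^4$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:gap}
Put $s_*\coloneqq1-1/(2\lambda)>0$. Then $M(j+1)-M(j)\geq\mu s_*^2/k^2$ for $1\leq j<k$.
\end{lemma}

\begin{proof}
The function maximized in the definition of $M(j)$ has positive derivative on $[0,s_*)$. Its maximum is therefore attained at some $s\geq s_*$. Using the same $s$ for $M(j+1)$ gives
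\[
M(j+1)-M(j)\geq\frac{\mu s^2}{j(j+1)}\geq\frac{\mu s_*^2}{k^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:computational}]
Part (a) is Lemma~\ref{lem:algorithm}. For (b), suppose that $\log Z(f_G)$ is known to within $1$. By Lemma~\ref{lem:laplace}, this determines $M(\omega)$ to within $O(k^{-3}\log k)$. Each of $M(1),\ldots,M(k)$ can be computed to within $k^{-3}$ in polynomial time, since its critical point equation is quadratic in $s$. By Lemma~\ref{lem:gap}, these data determine $\omega$ once $k$ exceeds a constant. Computing the clique number of a graph is NP-hard, which proves (b).
\end{proof}

\end{document}
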